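\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\test}[2]{\begin{center}\fbox{\parbox{0.92\textwidth}{\textbf{#1}\par\smallskip #2}}\end{center}}

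\title{Shortcode Expansion and Grassmann Soundness: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Kothari and Steurer showed that the soundness of the Grassmann consistency test, on which the 2-to-2 games theorem rests, follows from the ``Inverse Shortcode Hypothesis'' about non-expanding sets of matrices. We prove this implication in about a page, and give short proofs of their companion reductions.

We also remove the need to cite a proof of the hypothesis. The earlier proofs, by Khot, Minzer and Safra and by Ellis, Kindler and Lifshitz, go through long fourth-moment estimates. We show that a third moment suffices, and bound it in about two pages. The result is a self-contained proof that the Grassmann test is sound.
\end{abstract}

\section{Introduction}

Khot's $d$-to-$d$ games conjectures \cite{Khot02} concern two-variable constraints in which each value of either variable is compatible with $d$ values of the other. In the version with imperfect completeness, they assert that it is NP-hard to tell nearly satisfiable systems of such constraints from systems in which only a tiny fraction can be satisfied.

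The case $d=2$ was settled in three steps. Dinur, Khot, Kindler, Minzer and Safra \cite{DKKMS16}, extending \cite{KMS17}, reduced it to the soundness of a consistency test on the Grassmann graph. Barak, Kothari and Steurer \cite{BKS} reduced that soundness statement to a description of the non-expanding sets in the Grassmann graph or, equivalently, in the degree 2 shortcode graph of \cite{BGHMRS}. Khot, Minzer and Safra \cite{KMS23} then proved this description, in a paper of 92 pages. Ellis, Kindler and Lifshitz \cite{EKL} later gave a shorter proof through a hypercontractive inequality for functions of matrices.

\subsection{Overview of Results}

This note simplifies the second step and makes it independent of the existing proofs of the third.
\begin{itemize}
\item We reprove the main theorem of \cite{BKS}, that shortcode expansion implies Grassmann soundness. The argument has no asymptotic error terms and loses nothing in the agreement probability.
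\item We prove the shortcode expansion statement itself, using Cauchy--Schwarz, inclusion--exclusion and one induction.
\end{itemize}

\subsection{The Grassmann Graph and Its Consistency Test}

For $1\le \ell<n$, let $\cV_\ell$ be the set of $\ell$-dimensional subspaces of $\F_2^n$. The Grassmann graph $\cG(\ell,n)$ joins $V,V'\in\cV_\ell$ when $\dim(V\cap V')=\ell-1$. We write $\cV_\ell(Q,W)=\{V\in \cV_\ell: Q\subseteq V\subseteq W\}$.

\test{Grassmann Consistency Test}{%
\emph{Given:} a table $F$ holding a linear function $F(V):V\to\F_2$ for each $V\in\cV_\ell$.\par
\emph{Operation:} draw a uniform edge $(V,V')$, and accept if $F(V)$ and $F(V')$ agree on $V\cap V'$.}

The table of restrictions of one linear function is always accepted. Soundness is a partial converse.

\begin{hypothesis}[DKKMS Soundness]\label{hyp:gs}
For each $\delta\in(0,1]$ there are $\eps>0$ and an integer $r\geq 1$ with the following property for all sufficiently large $n\gg\ell$. If $F$ is accepted with probability at least $\delta$, then there are subspaces $Q\subseteq W$ with $\dim Q=\codim W=r$ and a linear $f:\F_2^n\to\F_2$ such that $F(V)=f|_V$ for at least an $\eps$ fraction of $V\in\cV_\ell(Q,W)$.
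\end{hypothesis}

\subsection{The Shortcode Graph and Its Consistency Test}

The degree 2 shortcode graph $\cS_{\ell,n}$ has as vertices the set $\Mat_{\ell,n}$ of $\ell\times n$ matrices over $\F_2$. Two matrices are adjacent if their difference has rank one. A \emph{step} from $M$ leads to $M+ab^\top$, with $a\in\F_2^\ell$ and $b\in\F_2^n$ uniform and independent (possibly zero). We write $\col M\subseteq\F_2^\ell$ and $\row M\subseteq\F_2^n$ for the column and row spaces.

\test{Shortcode Consistency Test}{%
\emph{Given:} a table $F:\Mat_{\ell,n}\to\F_2^\ell$.\par
\emph{Operation:} draw $M,a,b$ uniformly, and accept if $F(M+ab^\top)\in\{F(M),F(M)+a\}$.}

\begin{definition}[Nice sets]
A nonempty subset of $\Mat_{\ell,n}$ is \emph{$r$-nice} if it is the solution set of at most $r$ equations, each of the form $p^\top M=s^\top$ or $Mq=t$ for vectors $p,s,q,t$. A nonempty subset of $\cV_\ell$ is \emph{$r$-nice} if it equals $\cV_\ell(Q,W)$ with $\dim Q+\codim W\le r$.
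\end{definition}

\begin{hypothesis}[Shortcode Soundness]\label{hyp:ss}
For each $\delta\in(0,1]$ there are $\eps>0$ and $r\geq 1$ with the following property for all sufficiently large $n\gg\ell$. If $F$ is accepted with probability at least $\delta$, then there are $z\in\F_2^n$ and $u\in\F_2^\ell$ such that $F(M)=Mz+u$ on at least an $\eps$ fraction of some $r$-nice set.
\end{hypothesis}

\subsection{Small-Set Expansion in the Two Graphs}

A step in the Grassmann graph leads to a uniform neighbor. For a nonempty vertex set $S$ in either graph, let $\sigma(S)$ be the probability that a step from a uniform element of $S$ ends in $S$. Thus $1-\sigma(S)$ is the expansion of $S$. The \emph{density} of $S$ in a set $T$ is $|S\cap T|/|T|$.

\begin{hypothesis}[Grassmann Expansion \cite{DKKMS17}]\label{hyp:ge}
For each $\eta\in(0,1)$ there are $\eps>0$ and $r\ge1$ such that every $S\subseteq\cV_\ell$ with $\sigma(S)\ge\eta$ has density at least $\eps$ in some $r$-nice set.
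\end{hypothesis}

\begin{hypothesis}[Inverse Shortcode \cite{BKS}]\label{hyp:se}
For each $\eta\in(0,1)$ there are $\eps>0$ and $r\ge1$ such that every $S\subseteq\Mat_{\ell,n}$ with $\sigma(S)\ge\eta$ has density at least $\eps$ in some $r$-nice set.
\end{hypothesis}

In both statements $\eps$ and $r$ depend on $\eta$ alone.

\subsection{Formal Results}

We begin with the main theorem of \cite{BKS}, in a quantitative form.

\begin{theorem}\label{thm:main}
The Inverse Shortcode Hypothesis implies the DKKMS Soundness Hypothesis. Specifically, any pair $(\eps,r)$ that works for $\eta=\delta/8$ in Hypothesis~\ref{hyp:se} works for $\delta$ in Hypothesis~\ref{hyp:gs}, whenever $r\le\ell\le n-r$.
\end{theorem}

The next theorem collects the other reductions of \cite{BKS}. It is not used to prove Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:other}
\emph{(a)} In each of the two graphs, the expansion hypothesis implies the soundness hypothesis. \emph{(b)} The two expansion hypotheses are equivalent. \emph{(c)} Shortcode Soundness implies DKKMS Soundness.
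\end{theorem}

Finally, we prove the hypothesis that these reductions start from.

\begin{theorem}\label{thm:expansion}
Hypothesis~\ref{hyp:se} holds for all $\ell,n$, with $r=2\lceil\log_2(1/\eta)\rceil$ and $\eps=2^{-20r^2}$.
\end{theorem}

\begin{corollary}
All four hypotheses are true. In Hypothesis~\ref{hyp:gs} one may take $r=2\lceil\log_2(8/\delta)\rceil$ and $\eps=2^{-20r^2}$, for all $r\le\ell\le n-r$.
\end{corollary}

\subsection{Discussion}

The statements above are known, apart from the particular constants. Bounds of the shape in Theorem~\ref{thm:expansion} were obtained in \cite{EKL}. The contribution of this note is the proof.

\paragraph{The reduction.}
The route in \cite{BKS} passes through a ``unique'' shortcode test, the 2-to-2 shortcode test, and a randomly chosen embedding of the shortcode graph in the Grassmann graph. Our proof of Theorem~\ref{thm:main} uses none of these. Its outline, however, is not new. The averaging argument of Section~\ref{sec:sound} is the idea of \cite{BKS}, who note that it also applies directly to the Grassmann graph; see also the exposition \cite{Khot19}. Replacing a subspace by its ordered bases comes from \cite{KMS23}, and is used to transfer pseudorandomness between the two graphs by Minzer and Zheng \cite{MZ24,MZ25} and by Fei, Minzer and Wang \cite[Appendix D]{FMW}. Lemma~\ref{lem:nice} carries out this transfer exactly, by fixing a few extra rows. The embedding in Section~\ref{sec:embed} is that of \cite{BKS}.

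\paragraph{The expansion theorem.}
The larger saving is here. The proofs in \cite{KMS23,EKL} bound a fourth moment, and so must handle the solutions of $X_1+X_2+X_3+X_4=0$ in low-rank matrices. Because an indicator function is nonnegative, we can work with $X+Y+Z=0$ instead. Such a triple either shares a column or row vector, which lets us lower the degree, or has the form $(Q+R,\,R+P,\,P+Q)$ with pieces that can be counted. This dichotomy is a special case of Kronecker's classification of matrix pencils, and we prove it directly.

We borrow the strategy of inducting on the degree by restricting Laplacians, and of controlling Laplacians by averaging operators, from Keevash, Lifshitz, Long and Minzer \cite{KLLM} and from \cite{EKL}; see also \cite{EvKL}. To our knowledge, the third-moment argument is new.

\section{From Expansion to Soundness}\label{sec:sound}

In this section we turn a table that is often accepted into a non-expanding set. Let $(v,v')$ be a step from a uniform vertex, in either graph. For a fixed nonempty $S$ we have $\Pr[v,v'\in S]=\sigma(S)\Pr[v\in S]$. Hence, if $S$ is a \emph{random} set independent of the step, then
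\begin{equation}\label{eq:avg}
\Pr[v,v'\in S]\ge\eta\Pr[v\in S]>0\quad\Longrightarrow\quad \sigma(S)\ge\eta\ \text{ for some nonempty outcome }S.
\end{equation}

\begin{lemma}[Agreement sets]\label{lem:agree}
If the Grassmann test accepts $F$ with probability at least $\delta$, then for some linear $f$ the set $S_f=\{V:F(V)=f|_V\}$ is nonempty and has $\sigma(S_f)\ge\delta/2$.
\end{lemma}

\begin{proof}
Choose $f$ uniformly. Each $V$ lies in $S_f$ with probability $2^{-\ell}$. On an accepted edge, $F(V)$ and $F(V')$ extend to one linear function on the $(\ell+1)$-dimensional space $V+V'$, so both endpoints lie in $S_f$ with probability $2^{-\ell-1}$. Apply \eqref{eq:avg}.
\end{proof}

Hypothesis~\ref{hyp:gs} asks for dimension and codimension exactly $r$. This costs nothing.

\begin{lemma}[Padding]\label{lem:pad}
Let $r\le\ell\le n-r$. If $S$ has density at least $\eps$ in $\cV_\ell(Q,W)$, where $\dim Q\le r$ and $\codim W\le r$, then it has density at least $\eps$ in some $\cV_\ell(Q',W')$ with $\dim Q'=\codim W'=r$.
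\end{lemma}

\begin{proof}
The sets $\cV_\ell(Q',W')$ with $Q\subseteq Q'\subseteq W'\subseteq W$ and $\dim Q'=\codim W'=r$ lie in $\cV_\ell(Q,W)$ and cover each of its elements the same positive number of times. Average over them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}(a)]
For the Grassmann graph, apply Hypothesis~\ref{hyp:ge} to $S_f$ and then Lemma~\ref{lem:pad}.

For the shortcode graph, let $S=\{M:F(M)=Mz+u\}$ with $z,u$ uniform. Each $M$ lies in $S$ with probability $2^{-\ell}$. On an accepted step, $F(M+ab^\top)=F(M)+ca$ for some $c\in\F_2$, and we take $c=0$ if $b=0$. Both endpoints lie in $S$ when $\langle b,z\rangle=c$ and $u=F(M)+Mz$, which has probability at least $2^{-\ell-1}$. By \eqref{eq:avg} some outcome has $\sigma(S)\ge\delta/2$, and Hypothesis~\ref{hyp:se} applies to it.
\end{proof}

\section{Relating the Grassmann and Shortcode Graphs}

\subsection{Lifting subspaces to matrices}

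For nonempty $S\subseteq\cV_\ell$, put $\widetilde S=\{M\in\Mat_{\ell,n}:\row M\in S\}$. We show that non-expansion passes from $S$ to $\widetilde S$, and that density passes back.

\begin{lemma}\label{lem:lift}
$\sigma(\widetilde S)\ge\sigma(S)/4$.
\end{lemma}

\begin{proof}
A uniform $M\in\widetilde S$ is an ordered basis of a uniform $V\in S$. With probability $(1-2^{-\ell})(1-2^{\ell-n})\ge1/4$, the step has $a\neq0$ and $b\notin V$. Given this, $\row(M+ab^\top)$ is spanned by the uniform hyperplane $\{M^\top x:x\perp a\}$ of $V$ and an independent uniform vector outside $V$. It is therefore a uniform neighbor of $V$.
\end{proof}

\begin{lemma}\label{lem:nice}
If $\widetilde S$ has density at least $\eps>0$ in an $r$-nice set $T$, then $S$ has density at least $\eps$ in some nonempty $\cV_\ell(Q,W)$ with $\dim Q\le r$ and $\codim W\le r$.
\end{lemma}

\begin{proof}
Invertible row operations preserve $\widetilde S$. So we may assume that the equations $p^\top M=s^\top$ of $T$ fix the first $r_1$ rows. The $r_2\le r-r_1$ equations $Mq=t$ confine each row to a coset of a common subspace $B$ with $\codim B\le r_2$. In a uniform $M\in T$, the unfixed rows are independent and uniform in their cosets.

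Let $W\supseteq B$ be the span of all $\ell$ cosets. At most $r_2$ of the cosets suffice to generate $W/B$. Fix the corresponding rows as well, choosing their values so that still $\Pr[M\in\widetilde S]\ge\eps$. The fixed rows are then linearly independent. Their span $Q$ satisfies $\dim Q\le r$ and $Q+B=W$.

Since $Q+B=W$, the remaining rows are, modulo $Q$, independent uniform elements of $W/Q$. Hence all members of $Z=\cV_\ell(Q,W)$ are equally likely to be $\row M$, and no other member of $\cV_\ell$ can occur. Thus $\eps\le\Pr[\row M\in S]\le|S\cap Z|/|Z|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:agree} and~\ref{lem:lift} give a linear $f$ with $\sigma(\widetilde{S_f})\ge\delta/8$. By Hypothesis~\ref{hyp:se}, $\widetilde{S_f}$ has density at least $\eps$ in an $r$-nice set. By Lemmas~\ref{lem:nice} and~\ref{lem:pad}, $S_f$ has density at least $\eps$ in some $\cV_\ell(Q,W)$ with $\dim Q=\codim W=r$.
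\end{proof}

\subsection{The remaining reductions}\label{sec:embed}

This subsection is needed only for Theorem~\ref{thm:other}. Map $\cS_{\ell,n}$ into $\cG(\ell,\ell+n)$ by $\psi(M)=\row[\,I\mid M\,]$. Since $\dim(\psi(M)\cap\psi(M'))=\ell-\rank(M-M')$, this is an isomorphism onto an induced subgraph. Its image consists of the subspaces that project bijectively to the first $\ell$ coordinates. Moreover,
\[
(p,s)\in\psi(M)\iff p^\top M=s^\top,\qquad (t,q)\perp\psi(M)\iff Mq=t.
\]
So the $r$-nice sets of matrices are exactly the nonempty preimages of $r$-nice sets of subspaces.

\begin{proof}[Proof of Theorem~\ref{thm:other}(b)]
Lemmas~\ref{lem:lift} and~\ref{lem:nice} show that Hypothesis~\ref{hyp:se} implies Hypothesis~\ref{hyp:ge}. Conversely, let $S\subseteq\Mat_{\ell,n}$ have $\sigma(S)\ge\eta$. A single matrix is $\min(\ell,n)$-nice, so we may assume $\min(\ell,n)\ge\log_2(4/\eta)$. Then $\Pr[ab^\top=0]\le\eta/2$. The degree $(2^\ell-1)(2^n-1)$ of $\cS_{\ell,n}$ is half that of $\cG(\ell,\ell+n)$, so $\sigma(\psi(S))\ge\eta/4$. Hypothesis~\ref{hyp:ge} gives an $r$-nice $Z$ in which $\psi(S)$ has density at least $\eps$. The density of $S$ in $\psi^{-1}(Z)$ is no smaller.
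\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}(c)]
Let $F$ be accepted with probability at least $\delta$ on $\cG(\ell,\ell+n)$. Invertible linear maps act transitively on edges. So, after a change of coordinates, at least a $\delta$ fraction of the edges inside the image of $\psi$ are accepted. Let $G(M)\in\F_2^\ell$ list the values of $F(\psi(M))$ on the rows of $[\,I\mid M\,]$. For $a,b\ne0$, the edge from $\psi(M)$ to $\psi(M+ab^\top)$ is accepted exactly when $G(M)+G(M+ab^\top)$ is orthogonal to $a^\perp$, that is, lies in $\{0,a\}$. Steps with $ab^\top=0$ are always accepted, so the shortcode test accepts $G$ with probability at least $\delta$.

Hypothesis~\ref{hyp:ss} now gives an $r$-nice $Z=\cV_\ell(Q,W)$ such that $G(M)=Mz+u$ on an $\eps$ fraction of $T=\psi^{-1}(Z)\neq\emptyset$. For these $M$, the function $F(\psi(M))$ is the restriction of $\langle\cdot,(u,z)\rangle$. By Lemma~\ref{lem:pad}, it remains to show $|T|\ge|Z|/4$.

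As $T\neq\emptyset$, projection to the first $\ell$ coordinates is injective on $Q$ and surjective on $W$. Add $\ell-\dim Q$ independent uniform vectors of $W$ to a basis of $Q$. Each member of $Z$ is their span with the same probability, which is at most $1/|Z|$. The span lies in $\psi(T)$ with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$.
\end{proof}

\section{Small-Set Expansion in the Shortcode Graph}

We now prove Theorem~\ref{thm:expansion}. The plan is to show that a low-degree function cannot concentrate on a set that is sparse in every nice set.

In this section $f,g,h$ are real functions on $\Mat_{\ell,n}$, and expectations and $2$-norms use the uniform measure. Write $f=\sum_X\hat f(X)\chi_X$, where $X\in\Mat_{\ell,n}$ and $\chi_X(M)=(-1)^{\tr(X^\top M)}$. Let $f^{=d}$ be the part of this sum with $\rank X=d$. We say $f$ has \emph{degree at most $D$} if $f^{=d}=0$ for all $d>D$. Define
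\[
\|f\|_{(r)}=\max_{T\ r\text{-nice}}\Big(\E_{M\in T}f(M)^2\Big)^{1/2}.
\]
This is a translation-invariant norm. It is nondecreasing in $r$, and $\|f\|_{(0)}=\|f\|_2$.

\begin{lemma}[Third moment]\label{lem:third}
Let $0\le d\le D$ and $C_d=2^{2D^2+7Dd}$. For all $\ell,n\ge 0$, every $f$, and every $g$ of degree at most $D$,
\[
\big|\E[f^{=d}g^2]\big|\le C_d\,\|f\|_{(d)}\,\|g\|_2^2 .
\]
\end{lemma}

\subsection{Two ingredients}

The expectation in Lemma~\ref{lem:third} is a sum over triples of matrices with $X+Y+Z=0$. Call such a triple \emph{free} if
\[
\col X\cap\col Y\cap\col Z=0\qquad\text{and}\qquad\row X\cap\row Y\cap\row Z=0.
\]
Free triples can be bounded with $2$-norms alone.

\begin{lemma}[Free triples]\label{lem:free}
If $g_1,g_2,g_3$ have degree at most $D$, then
\[
\sum_{(X,Y,Z)\ \mathrm{free}}|\hat g_1(X)\hat g_2(Y)\hat g_3(Z)|\le2^{3D^2/2}\,\|g_1\|_2\|g_2\|_2\|g_3\|_2 .
\]
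\end{lemma}

\begin{proof}
Write $P\preceq X$ if $\col P\subseteq\col X$ and $\row P\subseteq\row X$. There are $2^{(\rank X)^2}$ such matrices $P$.

Take a free triple. The row condition says that $\ker X+\ker Y+\ker Z=\F_2^n$. So there are $n\times n$ matrices with $\pi_X+\pi_Y+\pi_Z=I$ and $X\pi_X=Y\pi_Y=Z\pi_Z=0$. Since $X+Y+Z=0$, we may define
\[
P=Y\pi_X=Z\pi_X,\qquad Q=Z\pi_Y=X\pi_Y,\qquad R=X\pi_Z=Y\pi_Z .
\]
Then $X=Q+R$, $Y=R+P$ and $Z=P+Q$. Clearly $\col Q\subseteq\col X$. If $Xv=0$, then $Qv=Rv$ lies in all three column spaces, so $Qv=0$. Hence $\row Q\subseteq\row X$, and $Q\preceq X$. By symmetry, $R\preceq Y$ and $P\preceq Z$.

Let $K_i$ be the real matrix with entries $K_i(P,Q)=|\hat g_i(P+Q)|\cdot\mathbf 1[P\preceq P+Q]$. Its Frobenius norm satisfies $\|K_i\|_F^2\le2^{D^2}\|g_i\|_2^2$. Since $(P,Q,R)$ determines $(X,Y,Z)$, our sum is at most
\[
\sum_{P,Q,R}K_1(Q,R)K_2(R,P)K_3(P,Q)=\tr(K_1K_2K_3)\le\|K_1\|_F\|K_2\|_F\|K_3\|_F.\qedhere
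\]
\end{proof}

To handle the other triples, for subspaces $A\subseteq\F_2^\ell$ and $B\subseteq\F_2^n$ let
\[
L_{A,B}f=\sum_{X:\ A\subseteq\col X,\ B\subseteq\row X}\hat f(X)\chi_X .
\]
On each level, this projection is a multiple of a signed average of translations.

\begin{lemma}\label{lem:average}
Given $f,A,B$, let $m=\dim A+\dim B$ and $h=\sum_j2^{-mj}L_{A,B}f^{=j}$. Then $\|h\|_{(r)}\le\|f\|_{(r)}$ for every $r$.
\end{lemma}

\begin{proof}
For uniform $u\in\F_2^\ell$, $v\in\F_2^n$ and fixed $a\in\F_2^\ell$, the operator $f(M)\mapsto\E_{u,v}(-1)^{\langle u,a\rangle}f(M+uv^\top)$ multiplies $\chi_X$ by
\begin{equation}\label{eq:eig}
\E_{u,v}(-1)^{\langle u,\,a+Xv\rangle}=\Pr_v[Xv=a]=2^{-\rank X}\,\mathbf 1[a\in\col X].
\end{equation}
Using the sign $(-1)^{\langle v,b\rangle}$ instead gives the multiplier $2^{-\rank X}\mathbf 1[b\in\row X]$. By the triangle inequality, neither operator increases a translation-invariant norm. Applying them to $f$, once for each vector of a basis of $A$ and of a basis of $B$, yields $h$.
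\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
Fix $D$ and induct on $d$. For $d=0$, the function $f^{=0}$ is the constant $\E f$, and $|\E f|\le\|f\|_2$. Now let $d\ge1$, and put
\[
E_{A,B}=\E\big[L_{A,B}f^{=d}\cdot(L_{A,B}g)^2\big].
\]
We must bound $E_{0,0}$.

\emph{Inclusion--exclusion.} Let $\mu(A)=(-1)^i2^{i(i-1)/2}$ for $i=\dim A$. This is the M\"obius function of the subspace lattice: $\sum_{A\subseteq U}\mu(A)=\mathbf 1[U=0]$ for every finite $\F_2$-space $U$ \cite[Section 3.10]{Stanley}. The quantity $E_{A,B}$ is the sum of $\widehat{f^{=d}}(X)\hat g(Y)\hat g(Z)$ over the triples with $X+Y+Z=0$ whose column spaces all contain $A$ and whose row spaces all contain $B$. Therefore $\sum_{A,B}\mu(A)\mu(B)E_{A,B}$ is the same sum over the free triples. Lemma~\ref{lem:free} gives
\begin{equation}\label{eq:ie}
|E_{0,0}|\le2^{3D^2/2}\|f\|_2\|g\|_2^2+\sum_{(A,B)\ne(0,0)}|\mu(A)\mu(B)|\,|E_{A,B}| .
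\end{equation}

\emph{One term.} Fix $(A,B)\neq(0,0)$ and let $k=\max(\dim A,\dim B)$. If $k>d$, then $E_{A,B}=0$. Otherwise we claim that
\begin{equation}\label{eq:term}
|E_{A,B}|\le2^{2kD}\,C_{d-k}\,\|f\|_{(d)}\,\|L_{A,B}g\|_2^2 .
\end{equation}
Transposition and changes of basis preserve ranks and nice sets, so we may assume that $A$ is spanned by $e_1,\dots,e_k$. Take $h$ from Lemma~\ref{lem:average} and write $w=L_{A,B}g$. Then $E_{A,B}=2^{md}\E[h^{=d}w^2]$, where $md\le2kD$.

Let a subscript $N$ denote the function on $\Mat_{\ell-k,n}$ obtained by setting the first $k$ rows equal to $N$. We have $(\chi_X)_N=\pm\chi_{X'}$, where $X'$ is $X$ with its first $k$ rows deleted. In particular, $w_N$ has degree at most $D$. Every $X$ with $\hat h(X)\ne0$ satisfies $A\subseteq\col X$, and hence $\rank X'=\rank X-k$. It follows that
\[
(h^{=d})_N=(h_N)^{=d-k}.
\]
Fixing $k$ rows takes $k$ equations, so $\|h_N\|_{(d-k)}\le\|h\|_{(d)}\le\|f\|_{(d)}$. The induction hypothesis now gives
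\[
\big|\E[(h^{=d})_N\,w_N^2]\big|\le C_{d-k}\|f\|_{(d)}\|w_N\|_2^2 .
\]
Averaging over $N$ proves \eqref{eq:term}.

\emph{Summing the terms.} Fix $k$ with $1\le k\le d$. For the pairs $(A,B)$ with this value of $k$ we have $|\mu(A)\mu(B)|\le2^{kD}$. A matrix $Y$ of rank at most $D$ satisfies $A\subseteq\col Y$ and $B\subseteq\row Y$ for at most $2^{2kD}$ of these pairs, because each of $A,B$ is spanned by a list of $k$ vectors. By Parseval, the sum of $\|L_{A,B}g\|_2^2$ over these pairs is at most $2^{2kD}\|g\|_2^2$. Substituting in \eqref{eq:ie} and \eqref{eq:term},
\[
|E_{0,0}|\le\Big(2^{3D^2/2}+\sum_{k=1}^d2^{5kD}C_{d-k}\Big)\|f\|_{(d)}\|g\|_2^2 .
\]
Since $2^{5kD}C_{d-k}=4^{-kD}C_d$, the bracket is at most $(\frac12+\frac13)C_d$.
\end{proof}

\subsection{From the third moment to expansion}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $\sigma(S)\ge\eta$, and put $f=\mathbf 1_S$ and $\alpha=\E f$. Let $t=\lceil\log_2(1/\eta)\rceil\ge1$, $r=2t$ and $g=\sum_{d\le t}f^{=d}$. By \eqref{eq:eig} with $a=0$, a step multiplies $\chi_X$ by $2^{-\rank X}$. Hence
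\[
2^{-t}\alpha\le\sigma(S)\,\alpha=\sum_X2^{-\rank X}\hat f(X)^2\le\|g\|_2^2+2^{-t-1}\alpha ,
\]
and so $\|g\|_2^2\ge2^{-t-1}\alpha$.

Rank is subadditive, so $g^2$ has degree at most $r$. We use Cauchy--Schwarz with the weight $f\ge0$, and then Lemma~\ref{lem:third} with $D=r$:
\[
\|g\|_2^4=\big(\E[fg]\big)^2\le\alpha\,\E[fg^2]=\alpha\sum_{d=0}^r\E[f^{=d}g^2]\le\alpha\,(r+1)\,2^{9r^2}\,\|f\|_{(r)}\,\|g\|_2^2 .
\]
As $2^{t+1}(r+1)\le2^{r^2}$, the two bounds on $\|g\|_2^2$ give $\|f\|_{(r)}\ge2^{-10r^2}$. Finally, $\|f\|_{(r)}^2$ is the largest density of $S$ in an $r$-nice set.
\end{proof}

\end{document}
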